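\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of well-posedness of the stochastic heat equation with distributional drift}
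\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$
\partial_tu=\tfrac12\partial^2_{xx}u+b(u)+\dot W
$$
on an interval or on the line, with space-time white noise $\dot W$ and a drift $b\in\Bes^\beta_{q,\infty}(\R)$. Athreya, Butkovsky, L\^e and Mytnik proved weak existence for $\beta-1/q>-3/2$, and strong existence and uniqueness in a natural class for $\beta-1/q\ge-1$, $\beta>-1$. We derive both statements from one short argument, which gives strong existence and pathwise uniqueness in the whole range $\beta-1/q>-3/2$. The main observation is that the comparison principle for smooth drifts turns the generalized coupling of Butkovsky and Mytnik from an estimate in law into an estimate in probability. No compactness argument is used, and the critical case $b=\delta_0$ needs no separate treatment.
\end{abstract}

\tableofcontents

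\section{Introduction}

Space-time white noise makes a reaction--diffusion equation well-posed even for certain reaction terms that are not functions. The purpose of this article is to give a short proof of this fact. The equation in question is
\begin{equation}\label{SPDE}
\partial_tu_t(x)=\tfrac12\partial^2_{xx}u_t(x)+b(u_t(x))+\dot W_t(x),\qquad t\in(0,T_0],\ x\in D,
\end{equation}
with $D=[0,1]$ or $D=\R$, a bounded measurable initial condition $u_0$, and $b$ in the Besov space $\Bes^\beta_q:=\Bes^\beta_{q,\infty}(\R)$. The main theorem of Athreya, Butkovsky, L\^e and Mytnik \cite[Theorem~2.6]{ABLM} provides a weak solution if $\beta-1/q>-3/2$, and a unique strong solution if $\beta-1/q\ge-1$ and $\beta>-1$. We prove that the first condition already suffices for the second conclusion (Theorem~\ref{T:main}). Their theorem follows in full (Corollary~\ref{C:ABLM}).

\medskip
For function-valued drifts, regularization by noise for \eqref{SPDE} goes back to Gy\"ongy and Pardoux \cite{GP93a,GP93b}. The skew equation, $b=\delta_0$, was introduced by Bounebache and Zambotti \cite{BZ14}; see \cite{LLZ} for recent developments. It lies on the line $\beta-1/q=-1$, where the averaged drift just fails to be Lipschitz.

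The proof in \cite{ABLM} has two parts. Existence rests on a stochastic sewing lemma with singular weights, tightness, Skorokhod's representation and a reconstruction of the noise. Uniqueness rests on bounds for conditional moments, a sewing lemma with critical exponent, a four-point estimate, an expansion of the solution of rough path type, and a logarithmic Gr\"onwall argument. The Gy\"ongy--Krylov lemma then joins the two parts. A logarithmic Gr\"onwall lemma also appears in the numerical analysis of this equation in \cite{GHR}.

The work closest to ours is that of Butkovsky and Mytnik \cite{BM}, explained also in \cite{But}. For $D=[0,1]$ and $b\in\Bes^\alpha_\infty$, $\alpha>-3/2$, they proved uniqueness \emph{in law}. They combined the stochastic sewing lemma of L\^e \cite{Le} with generalized couplings \cite{HMS,KS}: a small control forces the solution of a smooth equation to follow a given solution of \eqref{SPDE}, and Girsanov's theorem removes the control. Our Lemma~\ref{L:coupling} is a version of their construction.

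We add two ingredients. The first is to replace the control $h$ by $\pm|h|$. This encloses the controlled and the uncontrolled solutions between two ordered processes with almost the same law, so they are close in probability. That order and equality in law together give pathwise uniqueness is an old principle \cite{LG84,GP93a}, and it is applied in \cite{BM} to scalar fractional SDEs through a comparison theorem for distributional drifts. Here comparison is needed only for one smooth drift. The second ingredient deals with $D=\R$. We arrange that the control has bounded energy and is concentrated near a distance $L$ from the observation point, and then average over $L$.

It follows that the smooth approximations form a Cauchy sequence and converge to every solution in the uniqueness class. None of the tools from \cite{ABLM} listed above is needed. Sewing is used once, in its original form, and we include the proof. Our regularity estimates have counterparts in \cite{ABLM,BM}; their formulation through conditional expectations and a power less than one is in the spirit of \cite{Ger,GG}. We prove all of them, and quote only the textbook facts collected in the appendices.

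As far as we know, strong well-posedness for $-3/2<\beta-1/q<-1$ is new. We do not claim that $-3/2$ is optimal. As in \cite[Theorem~2.6]{ABLM} and \cite{BM}, uniqueness is asserted within a regularity class. The separate result of \cite{ABLM} which removes this restriction for nonnegative measures is not revisited.

Section~\ref{S:main} contains the statements and a sketch of the argument. In Section~\ref{S:proof} the theorem is reduced to three propositions. Section~\ref{S:ssl} recalls the sewing lemma. The propositions are proved in Section~\ref{S:key}, using a regularity lemma established in Section~\ref{S:reg}.

\medskip
\noindent\textbf{Convention on constants.}
Unless we say otherwise, $C$ depends only on $T_0$ and on the exponents in the statement at hand, and $C_M$ may depend on $M$ as well. In particular, these constants do not depend on the supremum or the Lipschitz constant of a smooth drift.

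\section{Main results}\label{S:main}

\subsection{Strong well-posedness}

We work in the setting of \cite{ABLM}. Let $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, and let $G_t$ be convolution with $g_t$. Either $D=\R$ and $p_t(x,y)=g_t(x-y)$, or $D=[0,1]$ and $p_t(x,y)$ is one of the periodic and Neumann kernels
$$
\sum_{n\in\Z}g_t(x-y+n),\qquad \sum_{n\in\Z}\bigl(g_t(x-y+2n)+g_t(x+y+2n)\bigr).
$$
The three cases are treated together, and $P_t$ is the semigroup with kernel $p_t$.

Fix $T_0>0$ and a space $(\Omega,\F,(\F_t),\P)$ with an $(\F_t)$-white noise $W$, that is, a cylindrical $(\F_t)$-Wiener process on $L_2(D)$. All filtrations are completed, $L_m=L_m(\Omega)$, and $\E^s=\E[\,\cdot\,|\F_s]$. We take the continuous version of
$$
V_t(x)=\int_0^t\int_Dp_{t-r}(x,y)\,W(dr,dy).
$$
Let $\CC_b^\infty$ be the set of smooth functions on $\R$ that are bounded together with all their derivatives. For $f\in\CC_b^\infty$ and a measurable process $u$ put
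$$
K^{f;u}_t(x)=\int_0^t\int_Dp_{t-r}(x,y)f(u_r(y))\,dy\,dr.
$$
We write $b^n\to b$ in $\Bes^{\beta-}_q$ if $(b^n)$ is bounded in $\Bes^\beta_q$ and converges to $b$ in $\Bes^{\beta'}_q$ for all $\beta'<\beta$.

\begin{definition}[{\cite[Definition 2.3]{ABLM}}]\label{D:sol}
A \emph{solution} of \eqref{SPDE} is a measurable adapted process $u$, a.s.\ continuous on $(0,T_0]\times D$, for which there is a process $K$ on $[0,T_0]\times D$ with two properties:
\begin{enumerate}[(1)]
\item $u_t(x)=P_tu_0(x)+K_t(x)+V_t(x)$ a.s., for each $(t,x)\in(0,T_0]\times D$;
\item whenever $b^n\in\CC_b^\infty$ and $b^n\to b$ in $\Bes^{\beta-}_q$, we have $K^{b^n;u}\to K$ in probability, uniformly on compact subsets of $[0,T_0]\times D$.
\end{enumerate}
It is \emph{strong} if it is adapted to the filtration generated by $W$. A \emph{weak} solution is a solution on some filtered space with some white noise.
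\end{definition}

\begin{definition}[{\cite[Definition 2.4]{ABLM}}]
A solution $u$ is of \emph{class} $\V(\kappa)$ if for every $m\in[2,\infty)$, with $\psi=u-V$,
$$
\sup_{0<t\le T_0}\sup_{x\in D}\|u_t(x)\|_{L_m}<\infty,\qquad
\sup_{0<s<t\le T_0}\sup_{x\in D}\frac{\|\psi_t(x)-P_{t-s}\psi_s(x)\|_{L_m}}{(t-s)^\kappa}<\infty.
$$
\end{definition}

These classes shrink as $\kappa$ grows.

\begin{theorem}\label{T:main}
Let $\beta\in\R$ and $q\in[1,\infty]$ satisfy $\beta-\frac1q>-\frac32$. Let $b\in\Bes^\beta_q$, and let $u_0$ be bounded and measurable.
\begin{enumerate}[{\rm(i)}]
\item Equation \eqref{SPDE} has a strong solution $u$ which is of class $\V(\kappa)$ for every $\kappa\in(0,1+\frac{\beta\wedge0}4-\frac1{4q}]\setminus\{1\}$.
\item Every $(\F_t)$-adapted solution of class $\V(5/8)$, with the same noise and initial condition, is indistinguishable from $u$.
\end{enumerate}
\end{theorem}

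\begin{corollary}[{\cite[Theorem 2.6]{ABLM}}]\label{C:ABLM}
If $\beta-\frac1q>-\frac32$, then \eqref{SPDE} has a weak solution in all the classes listed in Theorem~\ref{T:main}(i). If $\beta-\frac1q\ge-1$ and $\beta>-1$, it has exactly one strong solution of class $\V(3/4)$.
\end{corollary}

Indeed, a strong solution is a weak one. If $\beta-\frac1q\ge-1$, then $(\beta\wedge0)-\frac1q\ge-1$, so $u\in\V(3/4)$. Uniqueness holds because $\V(3/4)\subset\V(5/8)$.

\subsection{Overview of the proof}

This subsection is informal. Suppose first that $D=[0,1]$. Let $u$ be a solution and let $f$ be a very good smooth approximation of $b$. Denote by $u^{f,h}$ the solution with drift $f$ and noise $\dot W+h$. We want to show that $u^{f,0}$ is close to $u$.

\emph{Step 1.} As in \cite{BM}, choose the feedback $h\approx\lambda(u-u^{f,h})$ with $\lambda$ large. The difference $u-u^{f,h}$ then forgets its past after a time $\tau\approx1/\lambda$. Sewing on intervals of length $\tau$ shows that its size $d$ satisfies
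$$
d\lesssim d^{1/2}\tau^{(1+\eps)/2}+\tau^{1+\eps}
$$
for some $\eps>0$. Only $\frac12$-H\"older continuity of the averaged drift enters the first term, which is why nothing special happens at $b=\delta_0$. Thus $d\lesssim\lambda^{-1-\eps}$, and $h$ is of order $\lambda^{-\eps}$.

\emph{Step 2.} By comparison, both $u^{f,0}$ and $u^{f,h}$ lie between $u^{f,-|h|}$ and $u^{f,|h|}$. By Girsanov's theorem these two bounds have almost the same law, whatever $f$ is. Being ordered, they are close in probability. Hence $u^{f,0}\approx u^{f,h}\approx u$.

\emph{Step 3.} On $\R$ this control has infinite energy. We use instead the rate $\lambda(x)=e^{L-|x|}$. Then $h$ is of order $\lambda\wedge\lambda^{-\eps}$, so it has bounded energy and lives near $|x|=L$. A bounded functional of the noise has bounded variance, so it cannot be sensitive to many such regions. Therefore Step~2 works for most values of $L$.

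\section{Proof of the main result}\label{S:proof}

For $\alpha\in(-\frac32,0)$ write $\CC^\alpha=\Bes^\alpha_\infty$, and choose $\theta=\theta(\alpha)\in[\frac12,1)$ so that
\begin{equation}\label{eps}
\eps:=\frac\alpha4+\frac{3\theta}8>0.\qquad\text{Then}\quad \eps<1\quad\text{and}\quad\frac78+\frac\alpha4>\frac{1+\eps}2.
\end{equation}
Throughout, $m\in[2,\infty)$. For a process $u$ on $(0,T_0]\times D$ and $\psi=u-V$ set
$$
\|u\|_{(m)}=\sup_{t,x}\|u_t(x)\|_{L_m},\qquad
[u]_m=\sup_{0<s<t\le T_0}\sup_{x\in D}\frac{\|\psi_t(x)-\E^s\psi_t(x)\|_{L_m}}{(t-s)^{5/8}}.
$$
By a \emph{field} we mean a measurable adapted process, a.s.\ continuous on $(0,T_0]\times D$, such that $\|u\|_{(m)}$ and $[u]_m$ are finite for all $m$. Since $P_{t-s}\psi_s(x)$ is $\F_s$-measurable,
\begin{equation}\label{proj}
\|\psi_t(x)-\E^s\psi_t(x)\|_{L_m}\le2\|\psi_t(x)-P_{t-s}\psi_s(x)\|_{L_m}.
\end{equation}
In particular, solutions of class $\V(5/8)$ are fields.

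A \emph{control} is a bounded progressively measurable process $h$ on $[0,T_0]\times D$. For $f\in\CC_b^\infty$ and a control $h$, Picard iteration gives, for each $\omega$, a unique solution $v=u^{f,h}$ of
\begin{equation}\label{controlled}
v_t=P_tu_0+V_t+\int_0^tP_{t-r}\bigl(f(v_r)+h_r\bigr)\,dr.
\end{equation}
It is a field, by \eqref{proj} and the boundedness of $f$ and $h$. The process $u^f:=u^{f,0}$ is adapted to the filtration of $W$.

The following three propositions hold for every $\alpha\in(-\frac32,0)$ and are proved in Section~\ref{S:key}.

\begin{proposition}[Regularity of the drift]\label{P:drift}
Let $f\in\CC_b^\infty$, let $u$ be a field, and put $K=K^{f;u}$ and $\Gamma=\|f\|_{\CC^\alpha}(1+[u]_m^\theta)$. For $0\le s\le t\le t'\le T_0$ and $x,x'\in D$,
\begin{align}
\|K_t(x)-P_{t-s}K_s(x)\|_{L_m}&\le C\Gamma(t-s)^{1+\alpha/4},\label{K1}\\
\|K_{t'}(x')-K_t(x)\|_{L_m}&\le C\Gamma\bigl(|x'-x|^{1/2}+(t'-t)^{1/4}\bigr).\label{K2}
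\end{align}
In particular, $\|K\|_{(m)}\le C\Gamma$.
\end{proposition}

\begin{proposition}[A priori bound]\label{P:apriori}
If $f\in\CC_b^\infty$, $\|f\|_{\CC^\alpha}\le M$ and $h$ is a control, then $[u^{f,h}]_m\le C_M(1+\|h\|_{(m)})$.
\end{proposition}

The third proposition is the heart of the matter. It says that a field which almost solves a smooth equation is close to the solution, uniformly in the drift. Define the residual
$$
R^{f;u}_t=u_t-P_tu_0-V_t-K^{f;u}_t.
$$

\begin{proposition}[Stability]\label{P:stab}
For all $M,\eta>0$ there is $\delta>0$ with the following property. If $f\in\CC_b^\infty$ and a field $u$ satisfy $\|f\|_{\CC^\alpha}\le M$, $[u]_2\le M$ and $\|R^{f;u}\|_{(2)}\le\delta$, then
$$
\sup_{t,x}\E\bigl|\tanh u_t(x)-\tanh u^f_t(x)\bigr|\le\eta.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $\alpha_*=(\beta\wedge0)-\frac1q\in(-\frac32,0]$ and fix $\alpha\in(-\frac32,\alpha_*)$. By the Besov embedding, a sequence converging in $\Bes^{\beta-}_q$ is bounded in $\Bes^{\alpha_*}_\infty$ and converges in $\CC^\alpha$. Fix $b^n\in\CC_b^\infty$ with $b^n\to b$ in $\Bes^{\beta-}_q$ (see Appendix~\ref{A:besov}) and let $u^n=u^{b^n}$. In this proof constants may depend on $\sup_n\|b^n\|_{\CC^\alpha}$.

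\emph{Step 1: convergence.} By Propositions~\ref{P:apriori} and~\ref{P:drift}, $[u^n]_m$ and $\|u^n\|_{(m)}$ are bounded in $n$ for every $m$, and
$$
\|R^{b^k;u^n}\|_{(2)}=\|K^{b^n-b^k;u^n}\|_{(2)}\le C\|b^n-b^k\|_{\CC^\alpha}\to0,\qquad n,k\to\infty.
$$
By Proposition~\ref{P:stab}, $\tanh u^n_t(x)$ is Cauchy in $L_1$. All moments of $u^n_t(x)$ are bounded, so $u^n_t(x)$ converges in every $L_m$. Hence so does $K^{b^n;u^n}_t(x)$. Its limit $K_t(x)$ inherits a bound of the form \eqref{K2}, and we take its continuous version. Then $u_t:=P_tu_0+K_t+V_t$ is adapted to the filtration of $W$. It is a field, because $\E^s$ is continuous on $L_m$.

\emph{Step 2: $u$ is a solution.} Let $f\in\CC_b^\infty$. By dominated convergence $K^{f;u^n}_t(x)\to K^{f;u}_t(x)$ in $L_m$, so
$$
K_t(x)-K^{f;u}_t(x)=\lim_{n\to\infty}K^{b^n-f;u^n}_t(x)\quad\text{in }L_m.
$$
Thus $K-K^{f;u}$ satisfies the bounds of Proposition~\ref{P:drift} with $\Gamma=C\|b-f\|_{\CC^\alpha}$. Together with Kolmogorov's criterion this gives, for every $N>0$,
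\begin{equation}\label{ident}
\|K-K^{f;u}\|_{(m)}+\E\sup_{t\le T_0,\,|x|\le N}|K_t(x)-K^{f;u}_t(x)|\le C_N\|b-f\|_{\CC^\alpha}.
\end{equation}
Condition (2) of Definition~\ref{D:sol} follows for every approximating sequence.

\emph{Step 3: regularity.} It suffices to consider $\kappa=1+\alpha'/4$ with $\alpha'\in(-\frac32,0)$, $\alpha'\le\alpha_*$. Apply \eqref{K1}, with $\alpha'$ in place of $\alpha$, to $K^{b^n;u}$. The norms $\|b^n\|_{\CC^{\alpha'}}$ are bounded, and \eqref{ident} allows us to let $n\to\infty$. Hence $u\in\V(\kappa)$, which proves (i).

\emph{Step 4: uniqueness.} Let $\wt u$ be a solution of class $\V(5/8)$. It is a field. By Definition~\ref{D:sol}, $R^{b^k;\wt u}_t(x)$ is the limit in probability of $K^{b^n-b^k;\wt u}_t(x)$ as $n\to\infty$. Fatou's lemma and Proposition~\ref{P:drift} yield
$$
\|R^{b^k;\wt u}\|_{(2)}\le C(1+[\wt u]_2^\theta)\|b-b^k\|_{\CC^\alpha}\to0.
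$$
By Proposition~\ref{P:stab}, $\tanh u^k_t(x)\to\tanh\wt u_t(x)$ in $L_1$. So $\wt u_t(x)=u_t(x)$ a.s.\ for each $(t,x)$, and (ii) follows by continuity.
\end{proof}

\section{The stochastic sewing lemma}\label{S:ssl}

We need only the basic estimate from \cite{Le}, and we recall L\^e's proof.

\begin{lemma}\label{L:ssl}
Let $a>\frac12$ and $\eps>0$. For $S\le s<t\le T$ let $A_{s,t}$ be $\F_t$-measurable, and suppose that, with $s'=(s+t)/2$,
$$
\|A_{s,t}\|_{L_m}\le\Gamma_1(t-s)^a,\qquad
\|\E^s(A_{s,t}-A_{s,s'}-A_{s',t})\|_{L_m}\le\Gamma_2(t-s)^{1+\eps}.
$$
Let $A^k=\sum_iA_{t_i,t_{i+1}}$, where the points $t_i$ divide $[S,T]$ into $2^k$ equal parts. Then
$$
\sup_k\|A^k\|_{L_m}\le C\Gamma_1(T-S)^a+C\Gamma_2(T-S)^{1+\eps}.
$$
\end{lemma}

\begin{proof}
Let $\ell=2^{-k}(T-S)$ and let $t_i'$ be the midpoint of $[t_i,t_{i+1}]$. Then $A^k-A^{k+1}=\sum_iY_i$, where $Y_i=A_{t_i,t_{i+1}}-A_{t_i,t_i'}-A_{t_i',t_{i+1}}$. The variables $Y_i-\E^{t_i}Y_i$ are martingale differences with $L_m$-norms at most $6\Gamma_1\ell^a$. By the Burkholder and Minkowski inequalities,
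$$
\|A^k-A^{k+1}\|_{L_m}\le C2^{k/2}\Gamma_1\ell^a+2^k\Gamma_2\ell^{1+\eps}.
$$
Sum over $k$ and add the bound for $A^0=A_{S,T}$.
\end{proof}

\section{Proofs of the key propositions}\label{S:key}

The following lemma, proved in Section~\ref{S:reg}, contains the regularization estimates that we use.

\begin{lemma}\label{L:reg}
Let $f\in\CC_b^\infty$, let $u,v$ be fields, and let $0\le S<T\le T_0$, $\ell=T-S$. Let $X$ be a deterministic measurable function on $(S,T)\times D$ with $\|X\|:=\sup_r\int_D|X_r(y)|\,dy<\infty$. Put
$$
I(u)=\int_S^T\!\!\int_DX_r(y)f(u_r(y))\,dy\,dr,\qquad
\Lambda=\sup_r\int_D|X_r(y)|\,\|u_r(y)-v_r(y)\|_{L_m}^{1/2}\,dy.
$$
Then
\begin{align}
\|I(u)\|_{L_m}&\le C\|f\|_{\CC^\alpha}\|X\|\,(1+[u]_m^\theta)\,\ell^{1+\alpha/4},\label{reg1}\\
\|I(u)-I(v)\|_{L_m}&\le C\|f\|_{\CC^\alpha}\Bigl(\Lambda\,\ell^{(1+\eps)/2}+\|X\|\,([u]_m^\theta+[v]_m^\theta)\,\ell^{1+\eps}\Bigr).\label{reg2}
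\end{align}
\end{lemma}

\subsection{Regularity of the drift and the a priori bound}

\begin{proof}[Proof of Proposition~\ref{P:drift}]
Inequality \eqref{K1} is \eqref{reg1} on $[s,t]$ with $X_r(y)=p_{t-r}(x,y)$. Taking $s=0$ gives $\|K\|_{(m)}\le C\Gamma$. So in \eqref{K2} we may assume that $d:=|x'-x|+(t'-t)^{1/2}\le1$. With $s=(t-d)\vee0$,
\begin{align*}
K_{t'}(x')-K_t(x)={}&(K_{t'}-P_{t'-s}K_s)(x')-(K_t-P_{t-s}K_s)(x)\\
&+\int_0^s\int_D\bigl(p_{t'-r}(x',y)-p_{t-r}(x,y)\bigr)f(u_r(y))\,dy\,dr.
\end{align*}
Since $t'-s\le2d$, the first two terms have norms at most $C\Gamma d^{1/2}$ by \eqref{K1}. The same bound holds for the third by \eqref{reg1}, because its kernel has $\|X\|\le Cd^{1/2}$ by \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:apriori}]
Let $v=u^{f,h}$. By \eqref{proj}, \eqref{controlled}, \eqref{K1} and the inequality $1+\frac\alpha4>\frac58$,
$$
[v]_m\le CM(1+[v]_m^\theta)+C\|h\|_{(m)}.
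$$
As $[v]_m<\infty$ and $\theta<1$, Young's inequality gives the claim.
\end{proof}

\subsection{Stability}

We first show that a small control steers the smooth equation towards $u$. Given $x_0\in D$ and $L\ge1$, let
$$
w_L(x)=\exp\bigl(-\eps\bigl|L-|x-x_0|\bigr|\bigr).
$$

\begin{lemma}[Coupling]\label{L:coupling}
Let $f\in\CC_b^\infty$ and let $u$ be a field such that $\|f\|_{\CC^\alpha}\le M$, $[u]_2\le M$ and $\|R^{f;u}\|_{(2)}\le(1+e^L)^{-2}$. Then there is a control $h$ such that for all $t,x$
$$
\|h_t(x)\|_{L_2}\le C_Mw_L(x),\qquad\|u_t(x_0)-u^{f,h}_t(x_0)\|_{L_2}\le C_Me^{-L}.
$$
The constant does not depend on $L$ or $x_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the control.} Put $\lambda(x)=e^{L-|x-x_0|}$, $\tau=1/(1+\lambda)$ and $R=R^{f;u}$. Picard iteration gives a bounded continuous adapted solution $z$ of
\begin{equation}\label{zeq}
z_t=\int_0^tP_{t-r}\bigl(f(u_r)-f(u_r-R_r-z_r)-\lambda z_r\bigr)\,dr.
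\end{equation}
Set $h=\lambda z$ and $v=u-R-z$. By the definition of $R$, the process $v$ solves \eqref{controlled}, so $v=u^{f,h}$. Let
$$
N=1+\sup_{t,x}\tau(x)^{-1-\eps}\|z_t(x)\|_{L_2}.
$$
This is finite because $\tau\ge(1+e^L)^{-1}$. The assumption on $R$ and Proposition~\ref{P:apriori} give
\begin{equation}\label{N}
\|u_r(y)-v_r(y)\|_{L_2}\le N\tau(y)^{1+\eps},\qquad\|h\|_{(2)}\le N,\qquad[v]_2\le C_MN.
\end{equation}
We have $\lambda\tau^{1+\eps}\le\lambda\wedge\lambda^{-\eps}\le w_L$ and $\tau(x_0)\le e^{-L}$. It therefore suffices to prove that $N\le C_M$.

\emph{Step 2: the damped kernel.} Let $\xi$ be the Brownian motion in $D$ with transition density $p$, and define
$$
p^\lambda_s(x,y)\,dy=\mathbf E_x\bigl[e^{-\int_0^s\lambda(\xi_r)\,dr};\ \xi_s\in dy\bigr].
$$
The Feynman--Kac formula \eqref{FK}, applied to \eqref{zeq} for each $\omega$, reads
\begin{equation}\label{zFK}
z_t(x)=\int_0^t\int_Dp^\lambda_{t-r}(x,y)\bigl(f(u_r(y))-f(v_r(y))\bigr)\,dy\,dr.
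\end{equation}
The variable $\zeta=\sup_{r\le T_0}|\xi_r-x|$ satisfies $\mathbf E_xe^{3\zeta}\le C$. Moreover, $\lambda(\xi_r)\ge e^{-\zeta}\lambda(x)$ and $\tau(\xi_r)\le e^\zeta\tau(x)$. For $s\le T_0$,
$$
\exp\bigl(-se^{-\zeta}\lambda(x)\bigr)\le Ce^{2\zeta}(1+s\lambda(x))^{-2}\le Ce^{2\zeta}(1+s/\tau(x))^{-2}.
$$
Hence
\begin{equation}\label{damped}
\int_Dp^\lambda_s(x,y)\tau(y)^a\,dy\le C\tau(x)^a\bigl(1+s/\tau(x)\bigr)^{-2},\qquad a\in[0,1].
\end{equation}

\emph{Step 3: the bound on $N$.} Fix $(t,x)$. Split the time integral in \eqref{zFK} into the pieces where $k\tau(x)\le t-r<(k+1)\tau(x)$, $k=0,1,\dots$. On each piece apply \eqref{reg2} with $m=2$, $X_r(y)=p^\lambda_{t-r}(x,y)$ and $\ell\le\tau(x)$. By \eqref{N} and \eqref{damped}, on the $k$th piece
$$
\|X\|\le C(1+k)^{-2},\qquad\Lambda\le C(1+k)^{-2}N^{1/2}\tau(x)^{(1+\eps)/2}.
$$
Summing over $k$ and using $[v]_2\le C_MN$, we obtain
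$$
\|z_t(x)\|_{L_2}\le C_M(N^{1/2}+N^\theta)\,\tau(x)^{1+\eps}.
$$
Thus $N\le C_MN^\theta$, and so $N\le C_M$.
\end{proof}

Next we remove the control. The bound below involves no norm of $f$. We write $\mu(w)=\int w\,d\mu$, and $\iint$ denotes the Lebesgue integral over $[0,T_0]\times D$.

\begin{lemma}[Removing the control]\label{L:mono}
Fix $f\in\CC_b^\infty$ and $(t,x_0)\in(0,T_0]\times D$, and put $F(h)=\tanh u^{f,h}_t(x_0)$. There is a measure $\mu$ on $D$ of mass at most $1$ such that for every control $h$, every measurable $w\colon D\to(0,1]$ and every $H>0$,
$$
\E|F(h)-F(0)|\le2e^H\mu(w)^{1/2}+\frac2H\,\E\iint\frac{h^2}w.
$$
\end{lemma}

\begin{proof}
By It\^o's representation theorem, $F(0)=\E F(0)+\int_0^{T_0}\langle Z_r,dW_r\rangle$. Define
$$
\mu(dy)=\Bigl(\E\int_0^{T_0}Z_r(y)^2\,dr\Bigr)dy.
$$
Its mass is the variance of $F(0)$, which is at most $1$.

\emph{Step 1: change of measure.} Suppose that $\iint h^2/w\le H$ a.s. Then also $\iint h^2\le H$. Put
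$$
\wt W_s=W_s+\int_0^sh_r\,dr,\qquad
\mathcal E_s=\exp\Bigl(\int_0^s\langle h_r,d\wt W_r\rangle-\frac12\int_0^s\|h_r\|_{L_2(D)}^2\,dr\Bigr).
$$
By Girsanov's theorem, $\wt W$ is a white noise under $d\Q=\mathcal E_{T_0}^{-1}d\P$. Under $\Q$, the process $\mathcal E$ is a martingale with $d\mathcal E_r=\mathcal E_r\langle h_r,d\wt W_r\rangle$ and $\E_\Q\mathcal E_{T_0}^2\le e^H$.

Equation \eqref{controlled} is the uncontrolled equation driven by $\wt W$. So $F(h)$ is the same functional of $\wt W$ as $F(0)$ is of $W$. Consequently
$$
F(h)=\E F(0)+\int_0^{T_0}\langle\wt Z_r,d\wt W_r\rangle,
$$
where $\wt Z$ has under $\Q$ the law that $Z$ has under $\P$. By the It\^o isometry and the martingale property of $\mathcal E$,
\begin{align*}
\E F(h)-\E F(0)&=\E_\Q\bigl[\mathcal E_{T_0}(F(h)-\E F(0))\bigr]\\
&=\E_\Q\int_0^{T_0}\mathcal E_r\langle h_r,\wt Z_r\rangle\,dr=\E_\Q\Bigl[\mathcal E_{T_0}\iint h\wt Z\Bigr].
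\end{align*}
Since $(\iint|h\wt Z|)^2\le H\iint w\wt Z^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mean}
|\E F(h)-\E F(0)|\le e^{H/2}H^{1/2}\mu(w)^{1/2}\le e^H\mu(w)^{1/2}.
\end{equation}

\emph{Step 2: monotonicity.} If $h'\le h''$ are controls, then $z=u^{f,h''}-u^{f,h'}$ is bounded and solves $z_s=\int_0^sP_{s-r}(c_rz_r+h''_r-h'_r)\,dr$, where $c$ is a bounded difference quotient of $f$. By \eqref{FK}, $z\ge0$. Hence both $F(h)$ and $F(0)$ lie between $F(-|h|)$ and $F(|h|)$. For $h$ as in Step~1, we apply \eqref{mean} to $\pm|h|$ and get
$$
\E|F(h)-F(0)|\le\E F(|h|)-\E F(-|h|)\le2e^H\mu(w)^{1/2}.
$$

\emph{Step 3: stopping.} For a general control we may assume that $\E\iint h^2/w<\infty$. Switch $h$ off at the first time $s$ at which $\int_0^s\int_Dh^2/w$ reaches $H$. Step~2 applies to the resulting control $\bar h$. Equation \eqref{controlled} is solved pathwise, so $F(\bar h)=F(h)$ outside the event $\{\iint h^2/w\ge H\}$. Markov's inequality and $|F|\le1$ finish the proof.
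\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:stab}]
Let $J\ge1$ be an integer and $\delta=(1+e^J)^{-2}$. Fix $(t,x_0)$, and note that
$$
\int_Dw_L(x)\,dx\le C,\qquad\sup_{x\in D}\sum_{L=1}^\infty w_L(x)\le C.
$$
For each $L\in\{1,\dots,J\}$, the control from Lemma~\ref{L:coupling} thus satisfies $\E\iint h^2/w_L\le C_M$. Lemmas~\ref{L:coupling} and~\ref{L:mono} give
$$
\E\bigl|\tanh u_t(x_0)-\tanh u^f_t(x_0)\bigr|\le C_Me^{-L}+2e^H\mu(w_L)^{1/2}+C_MH^{-1}.
$$
The measure $\mu$ does not depend on $L$, so $\sum_L\mu(w_L)\le C$. Averaging over $L$ and using the Cauchy--Schwarz inequality, we bound the left-hand side by
$$
C_M\bigl(J^{-1}+e^HJ^{-1/2}+H^{-1}\bigr).
$$
This is at most $\eta$ if first $H$ and then $J$ is chosen large. The choice does not depend on $f$, $u$, $t$ or $x_0$.
\end{proof}

\section{Proof of the regularity lemma}\label{S:reg}

\begin{proof}[Proof of Lemma~\ref{L:reg}]
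We may assume that $\|f\|_{\CC^\alpha}=1$. We may also assume that $S>0$, since $f$ is bounded and we can let $S\downarrow0$. Let $\rho_t(y)$ be the variance of $V_t(y)$, and put $f_{t,y}=G_{\rho_t(y)}f$. By \eqref{heat}, \eqref{var} and interpolation, for $\gamma\in[0,1]$ and $a,a'\in\R$,
\begin{equation}\label{smooth}
|f_{t,y}(a)|\le Ct^{\alpha/4},\qquad|f_{t,y}(a)-f_{t,y}(a')|\le Ct^{(\alpha-\gamma)/4}|a-a'|^\gamma.
\end{equation}
Taking versions of $\E^su_r(y)$ that are jointly measurable in $(r,y,\omega)$, define
$$
U_s(r,y)=f_{r-s,y}\bigl(\E^su_r(y)\bigr),\qquad A_{s,t}(u)=\int_s^t\int_DX_r(y)U_s(r,y)\,dy\,dr.
$$

The variable $V_r(y)-\E^sV_r(y)$ is centered Gaussian with variance $\rho_{r-s}(y)\le C(r-s)^{1/2}$. Therefore
$$
\|U_s(r,y)-f(u_r(y))\|_{L_m}\le C\sup|f'|\,(1+[u]_m)(r-s)^{1/4},
$$
and the dyadic sums $A^k(u)$ converge to $I(u)$ in $L_m$. It remains to check the two hypotheses of Lemma~\ref{L:ssl}.

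Let $s<s'<r$ and $\psi=u-V$. The variable $\E^{s'}V_r(y)-\E^sV_r(y)$ is independent of $\F_s$ and centered Gaussian with variance $\rho_{r-s}(y)-\rho_{r-s'}(y)$. Hence
\begin{align*}
U_s(r,y)&=\E^sf_{r-s',y}\bigl(\E^{s'}V_r(y)+\E^s\psi_r(y)\bigr),\\
\E^sU_{s'}(r,y)&=\E^sf_{r-s',y}\bigl(\E^{s'}V_r(y)+\E^{s'}\psi_r(y)\bigr).
\end{align*}
The two arguments differ by $\E^{s'}(\psi_r(y)-\E^s\psi_r(y))$, whose $L_m$-norm is at most $[u]_m(r-s)^{5/8}$. By \eqref{smooth} with $\gamma=\theta$ and Jensen's inequality,
\begin{align}
\bigl\|\E^s\bigl(A_{s,t}(u)-A_{s,s'}(u)-A_{s',t}(u)\bigr)\bigr\|_{L_m}
&\le C\|X\|[u]_m^\theta\int_{s'}^t(r-s')^{\frac{\alpha-\theta}4}(r-s)^{\frac{5\theta}8}\,dr\nonumber\\
&\le C\|X\|[u]_m^\theta(t-s)^{1+\eps}.\label{dA}
\end{align}
The same holds for $v$. Next, the first bound in \eqref{smooth} and the second one with $\gamma=\frac12$ give
\begin{align*}
\|A_{s,t}(u)\|_{L_m}&\le C\|X\|(t-s)^{1+\alpha/4},\\
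\|A_{s,t}(u)-A_{s,t}(v)\|_{L_m}&\le C\Lambda(t-s)^{7/8+\alpha/4}\le C\Lambda(t-s)^{(1+\eps)/2},
\end{align*}
where we used \eqref{eps}. Both exponents exceed $\frac12$. In view of \eqref{dA}, Lemma~\ref{L:ssl} applied to $A(u)$ proves \eqref{reg1}, since $\ell^{1+\eps}\le C\ell^{1+\alpha/4}$. Applied to $A(u)-A(v)$, it proves \eqref{reg2}.
\end{proof}

\appendix

\section{Besov spaces and heat kernels}\label{A:besov}

The following facts about Besov spaces are standard; see \cite[Chapter~2]{BCD}. With the Littlewood--Paley blocks $\Delta_j$, $j\ge-1$, the norm of $\Bes^\beta_q$ is $\sup_j2^{j\beta}\|\Delta_jb\|_{L_q(\R)}$. The space $\Bes^\beta_q$ embeds continuously in $\Bes^\alpha_\infty$ for $\alpha\le\beta-\frac1q$. The functions $b^n=\sum_{j\le n}\Delta_jb$ belong to $\CC_b^\infty$. They converge to $b$ in $\Bes^{\beta-}_q$, because $\Delta_j(b-b^n)$ vanishes for $j<n$ and always has $L_q$-norm at most $C\|\Delta_jb\|_{L_q(\R)}$. For $\alpha<0$ and $t>0$ in a bounded interval,
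\begin{equation}\label{heat}
\sup|G_tf|\le C\|f\|_{\CC^\alpha}t^{\alpha/2},\qquad\sup|(G_tf)'|\le C\|f\|_{\CC^\alpha}t^{(\alpha-1)/2}.
\end{equation}

For each of the three kernels, $g_t(0)\le p_t(y,y)\le Ct^{-1/2}$ when $t\le2T_0$. Consequently
\begin{equation}\label{var}
\sqrt{t/\pi}\le\rho_t(y)=\int_0^tp_{2r}(y,y)\,dr\le C\sqrt t,\qquad t\le T_0.
\end{equation}
For $0<t\le t'$ we also have
\begin{equation}\label{kernel}
\int_D|p_{t'}(x',y)-p_t(x,y)|\,dy\le t^{-1/2}\bigl(|x'-x|+(t'-t)^{1/2}\bigr).
\end{equation}
On $\R$ this follows from $\|\partial_xg_t\|_{L_1(\R)}\le t^{-1/2}$ and $g_{t'}=g_{t'-t}*g_t$. The other two kernels are images of the Gaussian one under a map $\R\to[0,1]$, namely reduction modulo $1$ or folding. Taking images does not increase the $L_1$-distance.

\section{Tools from stochastic analysis}

We use the following classical results; see \cite{RY,DPZ}. The bracket $\langle\cdot,\cdot\rangle$ is the scalar product of $L_2(D)$.

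\emph{Kolmogorov's criterion.} Let $K$ be a process on $[0,T_0]\times D$ with $K_0=0$ which satisfies \eqref{K2} for some $m>8$. Then $K$ has a continuous version, and for this version $\E\sup_{t\le T_0,|x|\le N}|K_t(x)|\le C_N\Gamma$.

\emph{Girsanov's theorem.} Let $h$ be progressively measurable, with $\iint h^2$ bounded by a constant. Then $W+\int_0^\cdot h_r\,dr$ is an $(\F_t)$-white noise under the probability measure with density $\exp(-\int_0^{T_0}\langle h_r,dW_r\rangle-\frac12\iint h^2)$.

\emph{It\^o's representation theorem.} Every square integrable functional $F$ of $W$ can be written as $\E F+\int_0^{T_0}\langle Z_r,dW_r\rangle$, for a unique $Z$ that is predictable in the filtration of $W$ and satisfies $\E\iint Z^2<\infty$. This follows from the finite-dimensional theorem by conditioning on the first $n$ coordinates of $W$ and letting $n\to\infty$.

\emph{The Feynman--Kac formula.} Let $\xi$ be Brownian motion on $\R$, modulo $1$, or reflected in $[0,1]$, according to the choice of $p$. Write $\mathbf E_x$ for expectation over $\xi$ started at $x$. For bounded measurable functions $c,\varphi$ on $[0,T_0]\times D$, the unique bounded solution of $z_t=\int_0^tP_{t-r}(c_rz_r+\varphi_r)\,dr$ is
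\begin{equation}\label{FK}
z_t(x)=\mathbf E_x\int_0^t\exp\Bigl(\int_0^sc_{t-r}(\xi_r)\,dr\Bigr)\varphi_{t-s}(\xi_s)\,ds.
\end{equation}
Indeed, iterating the equation produces the power series of the exponential.

\end{document}
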